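\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,amsfonts,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\doa}{doa}
\DeclareMathOperator{\ord}{ord}

\title[The Primes Force Linear and Infinite Diffsequences]{The Primes Force Monochromatic Diffsequences of Linear and of Infinite Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every $2$-coloring of $\{1,\dots,n\}$ has a monochromatic sequence with prime gaps whose length is at least a constant times $n$, and that every $2$-coloring of $\N$ has an infinite one. The linear bound extends to $r$ colors and gaps $tp$ with $t<r$ and $p$ prime, which is the optimal quantitative form of a theorem of Quester. We also find the degree of accessibility of every translate of the primes. For a shift $c\geq2$ it is the least prime factor of $c$, which settles a question of Landman and Robertson on even translates.
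\end{abstract}
\maketitle

\section{Introduction}

By an \textit{$r$-coloring} of a set of integers we mean an assignment of one of $r$ colors to each of its elements. A subset is \textit{monochromatic} if all of its elements receive the same color. We write $[n]=\{1,\dots,n\}$. Our subject is the length of the monochromatic sequences that a coloring must contain when the gaps are restricted to a given set.

\begin{definition}
For $D\subseteq\N$, a \textit{$D$-diffsequence} is a finite or infinite sequence $x_1<x_2<\cdots$ of positive integers all of whose gaps $x_{i+1}-x_i$ lie in $D$.
\end{definition}

\begin{definition}
Let $\Delta(D,k;r)$ be the least $n$, if there is one, such that each $r$-coloring of $[n]$ has a monochromatic $D$-diffsequence with $k$ terms. The set $D$ is \textit{$r$-accessible} if this number exists for all $k$, and the supremum of such $r$ is the \textit{degree of accessibility} $\doa(D)$. The \textit{order} $\ord(D)$ is the supremum of those $r$ for which each $r$-coloring of $\N$ has an infinite monochromatic $D$-diffsequence.
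\end{definition}

Accessibility is due to Landman and Robertson \cite{LR}, whose definition by colorings of $\N$ is equivalent to this one by compactness. Bounds on $\Delta(D,k;r)$ for particular sets appear in \cite{Clifton,LR,Wesley}. The order was introduced by Guerreiro, Ruzsa, and Silva \cite{GRS}. It can be much smaller than the degree of accessibility: the squares are $r$-accessible for all $r$, but have order at most $3$ \cite{GRS}.

Write $\PP$ for the set of primes, and $\PP^{(j)}$ for the set of products of at least one and at most $j$ primes. For $c\in\Z$ and $r\geq2$, put
$$\PP+c=\{p+c:p\in\PP\}\cap\N\quad\text{and}\quad D_r=\bigcup_{t=1}^{r-1}t\PP.$$
Landman and Robertson \cite{LR} showed that $\doa(\PP)\leq2$ and that $\doa(\PP+c)\geq2$ for odd $c\in\N$. They asked whether $\PP$, or any even translate of it, is $2$-accessible. Translates were studied further by Landman and Ventullo \cite{LV}. The recurrence theorem of Frantzikinakis, Host, and Kra \cite{FHK} implies $\doa(\PP\pm1)=\infty$, and Quester \cite{Q} recently used it to prove that
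$$\doa(D_r)=r\quad\text{and}\quad\doa(\PP^{(j)})=2^j.$$
In particular, $\PP=D_2$ is $2$-accessible. That paper gives no bound on $\Delta$ and no infinite sequence, and it leaves the even translates open. Our first result finds the order of growth of $\Delta$ throughout the range of Quester's theorem.

\begin{theorem}\label{thm:linear}
For each $r\geq2$ there is a constant $C_r$ such that
$$k\leq\Delta(D_r,k;r)\leq C_rk\quad\text{for all }k\geq1.$$
\end{theorem}

Since $D_{2^j}\subseteq\PP^{(j)}$, the numbers $\Delta(\PP^{(j)},k;2^j)$, and in particular $\Delta(\PP,k;2)$, also grow linearly in $k$. For the primes we obtain an infinite sequence as well.

\begin{theorem}\label{thm:infinite}
Every $2$-coloring of $\N$ has an infinite monochromatic $\PP$-diffsequence. Thus $\ord(\PP)=2$.
\end{theorem}

The method of Theorem \ref{thm:linear} also handles all the remaining translates.

\begin{theorem}\label{thm:translates}
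Let $c\in\Z$ with $|c|\geq2$, and let $q$ be the least prime factor of $c$. Then
$$\doa(\PP+c)=\begin{cases}q&:c\geq2,\\ q-1&:c\leq-2.\end{cases}$$
Moreover, $\Delta(\PP+c,k;r)=O_c(k)$ for $r=\doa(\PP+c)$.
\end{theorem}

Hence $\PP+c$ is $2$-accessible for every even $c\in\N$, which answers the question from \cite{LR} restated as Question 1 of \cite{Q}. The upper bounds on $\doa(\PP+c)$ come from periodic colorings of the kind used in the earlier work, and we claim no novelty for them.

We now list the facts about primes that we use. An \textit{interval} is a finite set of consecutive integers, and its \textit{length} is its cardinality. A \textit{primorial} is a number $W=\prod_{p\leq w}p$. Put $\lambda(d)=\log d$ if $d$ is prime and $\lambda(d)=0$ otherwise.

\begin{definition}
A set $Z\subseteq\N$ is \textit{negligible} if $|Z\cap[n]|=O_B(n/\log^Bn)$ for every $B>0$.
\end{definition}

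\begin{theorem}[\cite{GT,TT,Vaughan}]\label{thm:known}
The following hold.
\begin{enumerate}[(a)]
\item For each $\eta>0$, each sufficiently large primorial $W$, and each integer $b$ coprime to $W$,
$$\limsup_{H\to\infty}\ \sup_{\theta\in\mathbb R}\ \frac1H\Big|\sum_{1\leq d\leq H}\Big(\frac{\phi(W)}{W}\lambda(Wd+b)-1\Big)\exp(2\pi id\theta)\Big|<\eta.$$
\item Let $P$ be the product of the primes less than $\exp(\log^{1/10}n)$. Put $\lambda_n^\sharp(d)=P/\phi(P)$ if $\gcd(d,P)=1$, and $\lambda_n^\sharp(d)=0$ otherwise. For every $B>0$, uniformly over real $\theta$ and intervals $I\subseteq[n]$,
$$\sum_{d\in I}\big(\lambda(d)-\lambda_n^\sharp(d)\big)\exp(2\pi id\theta)=O_B(n/\log^Bn).$$
\item Every even $k\in\N$ outside a negligible set has at least $k/\log^2k$ ordered representations as a sum of two odd primes.
\end{enumerate}
\end{theorem}

\begin{remark}
All three are standard consequences of the circle method. Part (a) is the $U^2$ case of \cite[Theorem 7.2]{GT}; see also \cite{FHK}. (Changing $b$ by a multiple of $W$ does not affect the limit superior.) Part (b) follows from \cite[Theorems 2.5 and 2.7]{TT}, because Siegel's theorem makes the exceptional conductor there larger than any fixed power of $\log n$. Part (c) follows from \cite[Theorem 3.7]{Vaughan}. Beyond these, we need only the fundamental lemma of the sieve \cite[Theorem 2.5]{HR} and the prime number theorem for a fixed progression, with error term $O_B(x/\log^Bx)$.
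\end{remark}

\begin{definition}
For sets of integers, $U<V$ means that $u<v$ for all $u\in U$ and $v\in V$. We call $(U,V)$ a \textit{$(\delta,H)$-pair} if $U<V$, the set $U\cup V$ lies in an interval of length at most $H$, and $|U|,|V|\geq\delta H$.
\end{definition}

All of our linear bounds come from the next lemma, in which $h(x)$ will be the length of the longest diffsequence ending at $x$. It is a variant of the argument of Erd\H{o}s, Graham, and Szemer\'edi \cite{EGS} that locally expanding graphs have long paths; see also \cite[Section 4]{ABP}.

\begin{lemma}\label{lem:chain}
For each $\alpha\in(0,1]$ there is $\delta>0$ with the following property. Let $M,n\in\N$, let $X\subseteq[n]$ with $|X|\geq\alpha n$, and let $h:X\to\N$. Suppose that for every $(\delta,H)$-pair $(U,V)$ of subsets of $X$ with $H\geq M$, there are $u\in U$ and $v\in V$ with $h(u)<h(v)$. Then $\max h\geq\alpha n/(2M)-1$.
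\end{lemma}

\begin{proof}
Put $\beta=\alpha/4$, $K=\lceil8/\beta\rceil$, $\delta=\beta/(4K)$, and $H_j=K^jM$. Call $x\in X$ \textit{good} if $|X\cap I|\geq\beta|I|$ for every interval $I\subseteq[n]$ with $x$ as an endpoint. Working greedily from the left, we can cover the points that fail as left endpoints by disjoint intervals in which $X$ has density less than $\beta$. So there are at most $\beta n$ such points. The same holds for right endpoints, and hence at least $\alpha n/2$ points are good.

For good $x\leq n-M+1$, let $\mu(x)$ be the lower median of $h$ on $X\cap[x,x+M)$. We can choose at least $\alpha n/(2M)-1$ such points with gaps at least $M$. It therefore suffices to prove $\mu(x)<\mu(y)$ for two such points with $y\geq x+M$.

Let $H=y+M-x$, and let $J\geq0$ be the largest integer with $2H_J\leq H$. For $0\leq j\leq J$, define
\begin{align*}
F_j&=X\cap[x,x+H_j),& U_j&=\{u\in F_j:h(u)\geq\mu(x)\},\\
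G_j&=X\cap[y+M-H_j,y+M),& V_j&=\{v\in G_j:h(v)\leq\mu(y)\}.
\end{align*}
We claim that $|U_j|,|V_j|\geq\beta H_j/2$. For $j=0$ this follows from goodness and the definition of $\mu$. For $j\geq1$, goodness gives
$$|F_j\setminus F_{j-1}|,\ |G_j\setminus G_{j-1}|\geq\beta H_j-2H_{j-1}\geq3\beta H_j/4.$$
By induction $|U_{j-1}|\geq\delta H_j$. So, by hypothesis, fewer than $\delta H_j\leq\beta H_j/4$ points of $F_j\setminus F_{j-1}$ have $h<\mu(x)$. Likewise, fewer than $\beta H_j/4$ points of $G_j\setminus G_{j-1}$ have $h>\mu(y)$. This proves the claim.

Since $2H_J\leq H<2KH_J$, the sets $U_J$ and $V_J$ form a $(\delta,H)$-pair. Thus $\mu(x)\leq h(u)<h(v)\leq\mu(y)$ for some $u\in U_J$ and $v\in V_J$.
\end{proof}

\begin{lemma}\label{lem:jump}
Let $\delta>0$, and let $W$ be a primorial that is sufficiently large in terms of $\delta$. Fix $b$ coprime to $W$ and $B>0$. If $H$ is large enough, then every $(\delta,H)$-pair $(U,V)$ has $u\in U$ and $v\in V$ such that $W(v-u)+b$ is a prime greater than $B$.
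\end{lemma}

\begin{proof}
All the differences $v-u$ lie in $[1,H]$. By Theorem \ref{thm:known}(a) with $\eta=\delta/2$ and Parseval's identity,
$$\sum_{u\in U,\,v\in V}\frac{\phi(W)}{W}\lambda(W(v-u)+b)\geq|U||V|-\frac{\delta H}{2}\sqrt{|U||V|}\geq\frac{\delta^2H^2}{2}.$$
Since $U<V$, the primes up to $B$ contribute $O(1)$ to this sum.
\end{proof}

\begin{definition}
Suppose $D\supseteq\{tp+c:p\in\PP\}\cap\N$, where $t\in\N$ and $c\in\Z$, and let $W$ be a primorial. Relative to these data, an integer is \textit{free} if it equals $tb+c$ for some $b\in\Z$ coprime to $W$. A \textit{cycle} is a list of integers $f_0,\dots,f_s=f_0$ with $1\leq s\leq3$ in which every step $f_{j+1}-f_j$ is free or belongs to $D$.
\end{definition}

The next lemma unrolls many translates of a cycle into one long diffsequence. It is important that the threshold for $W$ does not depend on the cycle.

\begin{lemma}\label{lem:cycle}
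Let $\alpha\in(0,1]$, let $W$ be a primorial that is sufficiently large in terms of $\alpha$, and let $f_0,\dots,f_s$ be a cycle. There is $\kappa>0$ such that the following holds for large $n$. If $A\subseteq[n]$ contains $\{x+f_0,\dots,x+f_s\}$ for at least $\alpha n$ values of $x\in[n]$, then $A$ contains a $D$-diffsequence with at least $\kappa n$ terms.
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma \ref{lem:chain} for $\alpha/2$, and let $W$ satisfy Lemma \ref{lem:jump} for $\delta/8$. Put $n'=\lceil n/(tW)\rceil$. By the pigeonhole principle, there is $a\in(-tW,0]$ such that, with $x_j(u)=a+tWu+f_j$, the set
$$X=\{u\in[n']:x_j(u)\in A\text{ for all }j\}$$
has at least $\alpha n'/2$ elements. For $u\in X$, let $h(u)$ be the largest number of terms in a $D$-diffsequence in $A$ ending at $x_0(u)$. It suffices to verify the hypothesis of Lemma \ref{lem:chain} for some $M$ independent of $n$.

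The steps sum to $0$, so one of them is free, and we may assume the cycle was indexed so that the last one is. If $f_{j+1}-f_j=tb+c$ is free, then
\begin{equation}\label{eq:step}
x_{j+1}(v)-x_j(u)=t\big(W(v-u)+b\big)+c,
\end{equation}
which lies in $D$ whenever $W(v-u)+b$ is a prime greater than $|c|$.

Let $(U,V)$ be a $(\delta,H)$-pair in $X$ with $H$ large. Split $U$ into sets $U_0<U_1<U_2$, each of size at least $\delta H/4$. For $0\leq j<s$ we construct $R_j\subseteq U_0\cup\dots\cup U_j$ with $|R_j|\geq\delta H/8$, such that each point of $x_j(R_j)$ ends a $D$-diffsequence in $A$ starting in $x_0(U_0)$. Take $R_0=U_0$. If $f_{j+1}-f_j\in D$, take $R_{j+1}=R_j$. Otherwise, let $R_{j+1}$ consist of the $v\in U_{j+1}$ for which \eqref{eq:step} lies in $D$ for some $u\in R_j$. By Lemma \ref{lem:jump}, this omits fewer than $\delta H/8$ elements of $U_{j+1}$.

Finally, Lemma \ref{lem:jump} applied to $(R_{s-1},V)$ extends one of these diffsequences to a point of $x_0(V)$. Hence $h(u)<h(v)$ for some $u\in U$ and $v\in V$.
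\end{proof}

We also have to treat colorings that are periodic on long stretches. For this we need two properties of the following sets.

\begin{definition}
A \textit{prime family} is a set $\{tp+c:p\in\PP,\ p\equiv b\pmod g\}\cap\N$, where $t,g\in\N$, $c\in\Z$, and $\gcd(b,g)=1$.
\end{definition}

\begin{lemma}\label{lem:family}
Let $Q$ be a prime family and $\eta>0$. For all sufficiently large $\ell$:
\begin{enumerate}[(a)]
\item every interval of length at least $\ell/6$ contained in $[0,\ell\log^3\ell]$ meets $Q$;
\item if $(U,V)$ is an $(\eta,H)$-pair and both sets are unions of intervals of length at least $\ell$, then $v-u\in Q$ for some $u\in U$ and $v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the prime number theorem for progressions. For (b), choose $W$ that satisfies Lemma \ref{lem:jump} for $\eta/(5g)$. After changing $b$ by a multiple of $g$, we may assume $\gcd(b,W)=1$. If $\ell\geq2tgW$, then
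$$U'=\{u\in g\Z:tWu\in U\}\quad\text{and}\quad V'=\{v\in g\Z:tWv+tb+c\in V\}$$
each have at least $\eta H/(2tgW)$ elements. As $H\geq\ell$ is large, deleting $O(1)$ elements turns them into an $(\eta/(5g),2H/(tW))$-pair. Lemma \ref{lem:jump} gives $u\in U'$ and $v\in V'$ for which $p=W(v-u)+b$ is prime. Then $p\equiv b\pmod g$, and the corresponding elements of $U$ and $V$ differ by $tp+c\in Q$.
\end{proof}

\begin{definition}
Let $m\in\N$, let $E\subseteq\N$ be finite and nonempty, and let $\chi$ be an $r$-coloring of $\Z$. An integer $x$ is \textit{$(m,E)$-regular} if $\chi(x+m)=\chi(x)$ and all $r$ colors occur on $\{x\}\cup(x+E)$.
\end{definition}

\begin{lemma}\label{lem:periodic}
Fix $r$, $m$, $E$ as above and $D\subseteq\N$. Suppose that $m\in D$ and that, for every $e\in E$, each of $D\cap(e+m\Z)$ and $D\cap(-e+m\Z)$ contains a prime family. There are $\varepsilon,\kappa>0$ such that the following holds for large $n$. If all but at most $\varepsilon n$ points of $[n]$ are $(m,E)$-regular for an $r$-coloring $\chi$ of $\Z$, then $[n]$ contains a monochromatic $D$-diffsequence with at least $\kappa n$ terms.
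\end{lemma}

\begin{proof}
Put $\alpha=1/(20rm^2|E|)$ and take $\delta$ from Lemma \ref{lem:chain}. Let $L$ be large in terms of $\delta$, $m$, $E$, and the prime families, and put $\varepsilon=1/(4L+8m)$.

Working from the left, cut $[n]$ into intervals on which $\chi$ is $m$-periodic, making each as long as possible. We call them \textit{runs}. If the last run has length at least $n/4$, it contains a long enough monochromatic progression with difference $m$. So we assume that it is shorter, and discard it. For any other run $I$, the point $z_I=\max I+1$ satisfies
$$z_I-m\in I\quad\text{and}\quad\chi(z_I)\neq\chi(z_I-m).$$
Thus each of these runs contains an irregular point, and there are at most $\varepsilon n$ of them.

Discard the runs of length less than $L$, which cover at most $L\varepsilon n$ points. Then discard each run $I$ that has no regular point $x\equiv z_I\pmod m$ with $x+E\subseteq I$. Such a run has at least $|I|/(2m)$ irregular points, so these runs cover at most $2m\varepsilon n$ points. The surviving runs cover at least $n/2$ points. In each of them the regular point $x$ has $\chi(x)\neq\chi(z_I)$, so $\chi(x+e)=\chi(z_I)$ for some $e\in E$.

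By the pigeonhole principle, we can keep runs of total length at least $n/(2rm|E|)$ that share the same $e$, the same color $\chi(z_I)$, and the same residue $a\equiv z_I+e\pmod m$. From now on we consider only these runs. Let $A$ be the set of points of $[n]$ with that color. Then
$$z_I\in A\quad\text{and}\quad I\cap(a+m\Z)\subseteq A$$
for every run $I$. Fix prime families $Q_\pm\subseteq D\cap(\pm e+m\Z)$. Divide each run into fifths
$$I^i=\{x\in I:(i-1)|I|/5\leq x-\min I<i|I|/5\},\qquad1\leq i\leq5,$$
each of length at least $|I|/6$. The set $X=\bigcup_I I^3\cap(a+m\Z)$ has at least $|I|/(10m)$ points in each run, so $|X|\geq\alpha n$.

Say that $x$ \textit{leads to} $y$ if $x<y$ and some $D$-diffsequence in $A$ starts at $x$ and ends at $y$. Since $m\in D$, we have two basic moves.
\begin{enumerate}[(i)]
\item Each point of $X\cap I$ leads to all later points of $I\cap(a+m\Z)$. It also leads to $z_I$, by way of $z_I-\min Q_-\in I^5$.
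\item If $z_I+Q_+$ meets $J^1\cup J^2$ for a run $J$, then $z_I$ leads to every point of $X\cap J$.
\end{enumerate}
We show that in each $(\delta,H)$-pair $(U,V)$ in $X$, some point of $U$ leads to a point of $V$. Lemma \ref{lem:chain} then finishes the proof, with $M=1$ and with $h(x)$ the largest number of terms in a $D$-diffsequence in $A$ ending at $x$.

Let $\cA$ and $\cB$ be the families of runs meeting $U$ and $V$, respectively. If they share a run, we are done by (i). Otherwise every run in $\cA$ precedes every run in $\cB$. The middle fifth of each of these runs is within distance $H$ of a point outside the run, so each has length at most $3H$. Therefore both families lie in one interval of length at most $7H$, and each has total length at least $\delta H$.

If some $J\in\cB$ has $|J|\geq\delta H/16$, then $7H\leq|J|\log^3|J|$. By Lemma \ref{lem:family}(a), $z_I+Q_+$ meets $J^1$ for any $I\in\cA$, and we are done by (i) and (ii). So assume that $|J|<\delta H/16$ for all $J\in\cB$.

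Let $\cB'$ consist of those $J\in\cB$ for which $z_J$ leads to a point of $V$. Suppose $J<J'$ belong to $\cB\setminus\cB'$ and have lengths in $[2^i,2^{i+1})$. By (ii) and Lemma \ref{lem:family}(a),
$$z_{J'}-z_J>|J'|\log^3|J'|\geq2^ii^2.$$
Hence, for $L$ large, the total length of $\cB\setminus\cB'$ is at most
$$\sum_{i\,:\,L/2<2^i<\delta H/16}2^{i+1}\Big(1+\frac{7H}{2^ii^2}\Big)\leq\frac{\delta H}{4}+14H\sum_{i\,:\,2^i>L/2}\frac1{i^2}\leq\frac{\delta H}{2}.$$
So $\cB'$ has total length at least $\delta H/2$. Let $\ell_1$ and $\ell_2$ be median lengths of the runs in $\cA$ and $\cB'$, respectively, where each run is weighted by its length.

\medskip
\noindent\textbf{Case 1.} Suppose $\ell_1\leq\ell_2$. Take the union of the $I^5$ with $I\in\cA$ and $|I|\leq\ell_1$, and the union of the $J^1$ with $J\in\cB'$ and $|J|\geq\ell_2$. These form a $(\delta/168,7H)$-pair. Lemma \ref{lem:family}(b) gives such runs $I,J$ and points $u\in I^5$, $v\in J^1$ with $v-u\in Q_+$. Since $0<z_I-u\leq|I|/5\leq|J|/5$, we have
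$$z_I+(v-u)=v+(z_I-u)\in J^1\cup J^2.$$
We are done by (i) and (ii).

\medskip
\noindent\textbf{Case 2.} Suppose $\ell_1>\ell_2$. In the same way, we find $I\in\cA$ and $J\in\cB'$ with $|I|\geq|J|$, and points $u\in I^4$, $v\in J^5$ with $v-u\in Q_-$. The point
$$z_J-(v-u)=u+(z_J-v)$$
lies in $I^4\cup I^5$ and is congruent to $a$ modulo $m$. By (i), each point of $U\cap I$ leads to it, hence to $z_J$, and hence to a point of $V$.
\end{proof}

We can now prove Theorem \ref{thm:linear}. We borrow two ideas from \cite{Q}. A coloring with no close monochromatic pairs is periodic, and close pairs can be chained together by steps coming alternately from $\PP-1$ and $\PP+1$. Lemmas \ref{lem:periodic} and \ref{lem:cycle} let us use both ideas while losing only a constant factor in the length.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
The lower bound is trivial. For the upper bound, let $n$ be large, and extend a given $r$-coloring of $[n]$ arbitrarily to $\Z$. It suffices to find a monochromatic $D_r$-diffsequence in $[n]$ with $\gg_r n$ terms.

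Take $m=r$ and $E=[r-1]$. Factoring a prime out of $r$ shows that $r\in D_r$. For $e\in E$, the set $D_r\cap(\pm e+r\Z)$ contains the prime family $\{ep:p\equiv\pm1\pmod r\}$. By Lemma \ref{lem:periodic}, we may therefore assume that more than $\varepsilon n$ points of $[n]$ are irregular, where $\varepsilon$ depends only on $r$.

If both $[x,x+r-1]$ and $[x+1,x+r]$ carry all $r$ colors, then $x$ is regular. So for each irregular $x$ there are $0\leq f_0<f_1\leq r$ with $f_1-f_0<r$ such that $x+f_0$ and $x+f_1$ have the same color. A single choice of $f_0$, $f_1$, and the color serves for at least $\varepsilon n/(2r^3)$ values of $x\leq n-r$. Put $t=f_1-f_0$ and $c=0$. The steps $\pm t$ are free for every $W$, so $f_0,f_1,f_0$ is a cycle, and Lemma \ref{lem:cycle} gives the required sequence.
\end{proof}

For translates, we replace the blocks of $r$ consecutive integers by configurations built with the Chinese remainder theorem.

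\begin{proof}[Proof of Theorem \ref{thm:translates}]
Let $D=\PP+c$ and $t=1$. Let $W$ be a large primorial, to be chosen later, that is divisible by all primes up to $2|c|$. Call $x,y\in\Z$ \textit{linked} if $x-y$ and $y-x$ are both free, that is, if $x-y\not\equiv\pm c\pmod p$ for all $p\mid W$. A linked pair forms a cycle. A \textit{clique} is a set of $q$ pairwise linked integers. Put
$$g=q\prod_{p\in\{2,3\},\ p\nmid c}p.$$

We claim that for each multiple $d$ of $g$ there is a set $K_d$ of $q-1$ integers such that $K_d\cup\{0\}$ and $K_d\cup\{d\}$ are cliques. We prescribe the residues of its elements modulo each $p\mid W$. If $p\mid c$, we give them distinct residues different from $0$ and $d$. This is possible because either $p=q$ divides $d$, or $p\geq q+1$. If $p\nmid c$, we give them all one residue outside $\{\pm c,d\pm c\}$. Such a residue exists if $p\geq5$, while if $p\leq3$ then $p\mid d$ and we can use $0$. This proves the claim. Write $K=K_0\cup\{0\}$.

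As before, $n$ is large and colorings of $[n]$ are extended to $\Z$.

\medskip
\noindent\textbf{Case 1.} Suppose $c\leq-2$. In a $(q-1)$-coloring, every translate of $K$ contains a monochromatic linked pair. There are fewer than $q^3/2$ choices of a pair in $K$ and a color. So Lemma \ref{lem:cycle} applies with $\alpha=q^{-3}$ once $W$ is large enough, and gives $\Delta(D,k;q-1)=O_c(k)$. On the other hand, $q+c\leq0$, so $D$ contains no multiple of $q$. Coloring by residues modulo $q$ shows that $D$ is not $q$-accessible.

\medskip
\noindent\textbf{Case 2.} Suppose $c\geq2$. Put
$$m=c+q\in D\quad\text{and}\quad E=\{e\in[3m]:\gcd(e^2-c^2,m)=1\}.$$
The number $m$ is an even multiple of $q$, so $g\mid3m$. The prime factors of $m$ divide $W$, so each element of $K_0$ is congruent modulo $3m$ to an element of $E$. For $e\in E$, the set $D\cap(\pm e+m\Z)$ contains the prime family $\{p+c:p\equiv\pm e-c\pmod m\}$. Thus Lemma \ref{lem:periodic} applies with $r=q$ and some $\varepsilon=\varepsilon(c)$.

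We construct a family $\cC$ of at most $C$ cycles, with $C$ depending on $c$ but not on $W$, that has the following property for every $q$-coloring $\chi$:
\begin{equation}\label{eq:test}
\text{if $x$ is irregular, then $x+\Gamma$ is monochromatic for some $\Gamma\in\cC$.}
\end{equation}

When $g\nmid m$ we need some cycles with three steps. In this situation $3\nmid c$ and $6\mid g$. Every element of $K$ is divisible by $g/q$, since it is $0$ or is linked to $0$. Given $k_1\in K_0$ and $k_2\in K$, let $d_0,d_1,d_2$ be the steps of the list
\begin{equation}\label{eq:triangle}
0,\quad k_1+m,\quad k_2+2m,\quad0.
\end{equation}
Each $d_j$ is congruent to $m$ modulo $g/q$, and so is not congruent to $c$ modulo any prime factor of $g/q$. Since $q\nmid d_0$ and the steps sum to $0$, at most one $d_j$ is divisible by $q$, and that one is congruent to $m$ modulo $g$. Let $i$ be its index, or let $i=0$ if there is none.

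Choose integers $d_j'\equiv d_j\pmod g$ with sum $0$ as follows. Take $d_i'\equiv m\pmod{W/g}$, with $d_i'=m$ if $q\mid d_i$. Modulo each prime $p\mid W/g$, give the other two the residues $u$ and $-m-u$, where $u\not\equiv c,-m-c$. Then each $d_j'$ is free or equals $m$. So there is a cycle congruent term by term to \eqref{eq:triangle} modulo $g$. We fix one for each $(k_1,k_2)$ and call these cycles the \textit{triangles}. When $g\mid m$, there are no triangles.

Let $F$ consist of the interval $[0,3m]$, the cliques $K$, $K+m$, $K+2m$, and the points of the triangles. Let $\cC$ consist of the triangles, the pairs within these three cliques, and the pairs within the cliques
$$(f+K_{f'-f})\cup\{f\}\quad\text{and}\quad(f+K_{f'-f})\cup\{f'\}$$
for all $f,f'\in F$ with $f\equiv f'\pmod g$. The size of $\cC$ is bounded in terms of $c$.

To check \eqref{eq:test}, put $\varphi(f)=\chi(x+f)$ and suppose that no member of $\cC$ is monochromatic under $\varphi$. Each of the listed cliques then carries every color exactly once. It follows that $\varphi(f)=\varphi(f')$ whenever $f,f'\in F$ are congruent modulo $g$. All colors occur on $K$, and hence on $\{0\}\cup E$. If $g\mid m$, we also have $\varphi(m)=\varphi(0)$. If $g\nmid m$, choose $k_1,k_2\in K$ with
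$$\varphi(k_1+m)=\varphi(k_2+2m)=\varphi(0).$$
No triangle is monochromatic, so $k_1=0$, and again $\varphi(m)=\varphi(0)$. Thus $x$ is regular, which proves \eqref{eq:test}.

Now choose $W$ large enough for Lemma \ref{lem:cycle} with $\alpha=\varepsilon/(2qC)$. If at most $\varepsilon n$ points of $[n]$ are irregular, we use Lemma \ref{lem:periodic}. Otherwise, by \eqref{eq:test}, some color class in $[n]$ and some cycle in $\cC$ satisfy the hypothesis of Lemma \ref{lem:cycle}. Hence $\Delta(D,k;q)=O_c(k)$.

It remains to show that $D$ is not $(q+1)$-accessible. The only multiple of $q$ in $D$ is $m$. Choose distinct primes $p_{ij}\nmid m$, indexed by the ordered pairs of distinct $i,j\in[m]$, and put $T=m\prod p_{ij}^2$. By the Chinese remainder theorem, there are $b_1,\dots,b_m$ with
$$b_i\equiv i\pmod m\quad\text{and}\quad b_i-b_j\equiv c\pmod{p_{ij}^2}.$$
Give one color to $B=\bigcup_i(b_i+T\Z)$, and color all other integers by their residues modulo $q$. A difference of two elements of $B$ is either a multiple of $T$ or congruent to $c$ modulo the square of a prime, so it is not in $D$. A $D$-diffsequence of any other color is a progression with difference $m$ that avoids $B$, so it has fewer than $T/m$ terms. Therefore $\doa(D)=q$.
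\end{proof}

For Theorem \ref{thm:infinite} we need diffsequences that alternate between two translates of the primes. The next lemma is in the spirit of Balog's theorem \cite{Balog} on prime tuples on average, which was used for a related purpose in \cite{LR}.

\begin{lemma}\label{lem:two-step}
Fix $y\in\N$ and $C>0$, and let $n$ be large. Suppose that $U\subseteq[n]$ and $V\subseteq(2n,8n]$ each have at least $n/\log^Cn$ elements, and that $U\cup V\subseteq a+6\Z$ with $a\equiv y\pmod2$. Then for some $u\in U$ and $v\in V$, there are at least $n/\log^4n$ integers $x\in(n,2n]$ such that $x-y$, $x-u$, and $v-x$ are odd primes.
\end{lemma}

\begin{proof}
Restrict $\lambda$ and $\lambda^\sharp=\lambda_{8n}^\sharp$ to $[8n]$, where both are $O(\log n)$. For functions $f_1,f_2,f_3$ supported on $[8n]$, put
$$F(x)=\sum_{u\in U}f_2(x-u),\qquad G(x)=\sum_{v\in V}f_3(v-x),$$
$$T(f_1,f_2,f_3)=\sum_{n<x\leq2n}f_1(x-y)F(x)G(x).$$
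For $u\in U$ and $v\in V$, let $\nu_p$ be the number of classes modulo $p$ occupied by $y,u,v$. Then $\nu_2=1$, $\nu_3\leq2$, and $\nu_p\leq3$ for all $p$. The fundamental lemma of the sieve gives, uniformly in $u$ and $v$,
$$\sum_{n<x\leq2n}\lambda^\sharp(x-y)\lambda^\sharp(x-u)\lambda^\sharp(v-x)\sim n\prod_{p\mid P}\frac{1-\nu_p/p}{(1-1/p)^3}\gg n.$$
Hence $T(\lambda^\sharp,\lambda^\sharp,\lambda^\sharp)\gg n|U||V|$.

Suppose one $f_i$ equals $\lambda-\lambda^\sharp$ and the other two are $O(\log n)$. We claim that $T(f_1,f_2,f_3)\ll_B n^3\log^{2-B}n$ for every $B$. If $i=2$, then Theorem \ref{thm:known}(b) and Parseval's identity give $\|F\|_2\ll n^{3/2}\log^{-B}n$, and the claim follows by Cauchy--Schwarz. The case $i=3$ is the same. If $i=1$, note that the Fourier transforms of $F$ and $G$ have $L^1$ norms $O(n\log n)$, by Cauchy--Schwarz and Parseval. So the transform of $FG$ has $L^1$ norm $O(n^2\log^2n)$, and the claim again follows from Theorem \ref{thm:known}(b).

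Taking $B=2C+3$, we obtain $T(\lambda,\lambda,\lambda)\gg n|U||V|$. So for some $u$ and $v$, there are $\gg n/\log^3n$ values of $x$ that make all three numbers prime. These primes have the same parity and $x-y>2$, so they are odd.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $y,z\in\N$ have opposite parity, let $\gcd(a-z,6)=1$, and put $S=(\PP+z)\cap(a+6\Z)$. Let $Z$ be negligible. Form a directed graph on $S\setminus Z$, with an arc $u\to v$ if $v\leq16u$ and there is $x\in(\PP+y)\setminus Z$ such that $x-u$ and $v-x$ are odd primes. If $R\subseteq S\setminus Z$ is not negligible, then all but a negligible part of $S$ can be reached from some finite subset of $R$.
\end{lemma}

\begin{proof}
Let $I_j=(2^{j-1},2^j]$. There is $C\geq2$ such that $|R\cap I_j|\geq2^j/j^C$ for infinitely many $j$. Fix a large such index $j_0$, and let $R^*$ consist of $R\cap I_{j_0}$ and all vertices reachable from it. Call $j\geq j_0$ \textit{rich} if $|R^*\cap I_j|\geq2^j/j^C$.

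Suppose $j$ is rich, and put
$$V_j=(I_{j+2}\cup I_{j+3})\cap S\setminus(Z\cup R^*).$$
There is no arc from $R^*\cap I_j$ to $V_j$. With $n=2^j$, the set $Z$ has fewer than $n/\log^4n$ elements in $(n,2n]$, so Lemma \ref{lem:two-step} forces $|V_j|<2^j/j^C$. Since $|S\cap I_i|\gg2^i/i$ for large $i$, both $j+2$ and $j+3$ are rich.

Hence every $j\geq j_0+2$ is rich. For any $B$, Lemma \ref{lem:two-step} now gives $|V_j|<2^j/j^B$ for all large $j$. Thus $S\setminus R^*$ is negligible.
\end{proof}

The proof of Theorem \ref{thm:infinite} starts from points at which diffsequences get stuck, as in \cite[Lemma 2.1]{LR} and \cite[Section 4]{GRS}, but we choose such a point separately for each color and parity. These points force the coloring to agree with a coloring by parity outside a negligible set. We then reach one of the exceptional points by a long jump, a string of steps of size $2$, and a second long jump, which gives a contradiction.

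\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Suppose that a red and blue coloring $\chi$ of $\N$ has no infinite monochromatic $\PP$-diffsequence. Write $x\prec x'$ if $x<x'$ and some monochromatic $\PP$-diffsequence starts at $x$ and ends at $x'$.

Divide $\N$ into four \textit{types} according to color and parity. Each type is infinite, since otherwise there would be an infinite monochromatic progression with difference $2$. Each type also contains a \textit{sink}, meaning a point $s$ such that no $x$ of the same type satisfies $s\prec x$. Indeed, we could otherwise concatenate diffsequences forever. For a sink $s$ and an odd prime $p$, the definition gives
\begin{equation}\label{eq:sink}
s\prec x\quad\Longrightarrow\quad x\not\equiv s\pmod2\quad\text{and}\quad\chi(x+p)\neq\chi(x).
\end{equation}

\medskip
\noindent\textbf{Step 1.} We find a red sink $z$ for which the red part of $\PP+z$ is not negligible. Take red sinks $y,z$ of opposite parity, and suppose that the red part $Z$ of $(\PP+y)\cup(\PP+z)$ is negligible. Apply Lemma \ref{lem:spread} with $a=z+1$ and $R=S\setminus Z$. Infinitely many vertices can be reached from a finite set, and all out-degrees are finite. By K\"onig's lemma the graph has an infinite path. Inserting the intermediate points $x$ gives an infinite blue $\PP$-diffsequence, a contradiction. So one of the two sinks has the required property.

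Fix such a red sink $z$, and from now on let $y$ be a \textit{blue} sink of the opposite parity. Let $\psi$ be the coloring by parity with $\psi(z)$ blue and $\psi(y)$ red. Put
$$Z=\{x\in\N:\chi(x)\neq\psi(x)\}\quad\text{and}\quad G=\{x\in\N:y\prec x\text{ or }z\prec x\}.$$
The set $Z$ is the union of the types of $y$ and $z$, so it is infinite. By \eqref{eq:sink}, it is disjoint from $G$, and from $G+p$ for each odd prime $p$.

\medskip
\noindent\textbf{Step 2.} We show that $Z$ is negligible. Call a class $a$ modulo $6$ \textit{full} if there is $w\in\N$ with $\gcd(a-w,6)=1$ such that $G$ contains all but a negligible part of $(\PP+w)\cap(a+6\Z)$.

By Step 1, there is $a$ with $\gcd(a-z,6)=1$ such that the red part $R$ of $S=(\PP+z)\cap(a+6\Z)$ is not negligible. Consider the graph of Lemma \ref{lem:spread} with no points removed. Let $u\in R$, and let $u\to v$ be an arc with intermediate point $x$. Since $z\prec u$, the point $x$ is blue by \eqref{eq:sink}. Then $y\prec x$, so $v$ is red by \eqref{eq:sink} again. Thus no arc leaves $R$, and Lemma \ref{lem:spread} shows that $S\setminus R$ is negligible. As $R\subseteq G$, the class $a$ is full.

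Now let $a$ be any full class, with $w$ as in the definition, and let $x\equiv a\pm1\pmod6$. The sum of two units modulo $6$ determines them up to order. So whenever $x-w$ is written as a sum of two primes greater than $3$, one of them is congruent to $a-w$ modulo $6$. By Theorem \ref{thm:known}(c), for all such $x$ outside a negligible set, there are therefore $\gg x/\log^2x$ points $u\in(\PP+w)\cap(a+6\Z)$ with $x-u$ an odd prime. For large $x$ one of these points lies in $G$, and then $x\notin Z$. Hence $Z$ meets the classes $a\pm1$ in a negligible set.

Let $s\in\{y,z\}$ have the parity of $a$. If $p$ is an odd prime and $s+p\notin Z$, then $s+p$ has the color of $s$ and so lies in $G$. If $\gcd(a+1-s,6)=1$, it follows that $a+1$ is full, with $w=s$. Otherwise $\gcd(a-1-s,6)=1$, and $a-1$ is full with $w=s$. But $x\in G$ and $x+2\notin Z$ together imply $x+2\in G$, so $a+1$ is then full with $w=s+2$. By induction all six classes are full, and $Z$ is negligible.

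\medskip
\noindent\textbf{Step 3.} We contradict the choice of the sinks. For $k\in\N$, let $s(k)\in\{y,z\}$ have the parity of $k$. By Step 2 and Theorem \ref{thm:known}(c), there is a negligible set $\cE\supseteq Z$ such that every $k\in\N\setminus\cE$ has at least $k/(3\log^2k)$ representations
\begin{equation}\label{eq:goldbach}
k=s(k)+p+p'\quad\text{with odd primes }p\geq p'.
\end{equation}
For $x\in Z$, let $j(x)$ be the least $j\geq0$ with $x-2j\notin\cE$. Then
$$1\leq j(x)\leq|\cE\cap[x]|=o(x).$$
The positive quantity $j(x)/x^2$ tends to $0$ along the infinite set $Z$. So we can choose an arbitrarily large $x\in Z$ at which it is smaller than at all earlier points of $Z$. Writing $h=j(x)$, we have
$$j(x')\geq\lceil h/16\rceil\quad\text{for all }x'\in Z\cap[x/4,x].$$
For these $x'$, the points $x'-2i$ with $0\leq i<\lceil h/16\rceil$ lie in $\cE$. Therefore the set
$$Y=\{x'-2i:x'\in Z\cap[x/4,x],\ 0\leq i\leq h\}$$
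is covered by $17$ translates of $\cE\cap[x]$, and $|Y|=o(x/\log^2x)$.

Put $k=x-2h$ and $s=s(k)=s(x)$. Since $k\geq x/2$ and $k\notin\cE$, some representation \eqref{eq:goldbach} has $s+p\notin Y$. The points
$$s+p,\ s+p+2,\ \dots,\ s+p+2h=x-p'$$
lie in $[x/4,x]$, and none of them lies in $Z$, because $s+p\notin Y$. Their parity is opposite to that of $s$ and $x$, which both lie in $Z$. So these points, together with $s$ and $x$, all have one color. Hence $s\prec x$. But $x$ has the same type as the sink $s$, a contradiction.

This proves $\ord(\PP)\geq2$. The reverse inequality follows from $\doa(\PP)\leq2$ \cite{LR}.
\end{proof}

\begin{question}
Our proof of Theorem \ref{thm:infinite} depends on having only two colors. Does $\ord(D_r)=r$ hold for $r\geq3$?
\end{question}

\begin{question}
Must every $2$-coloring of $\N$ have an infinite monochromatic $\PP$-diffsequence of positive upper density? Coloring rapidly growing blocks alternately shows that positive lower density cannot be required.
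\end{question}

\end{document}
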